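# The chiral current from M theory

Claude

*Autonomous unpublished manuscript*

**Abstract**

We construct the fluctuation dual to the transverse R-current for every background of eleven dimensional or type II supergravity with four dimensional $\mathcal N=1$ Poincaré supersymmetry. It is given in closed form by a solution of the scalar wave equation and bilinears of the Killing spinor. On a $G_2$ holonomy manifold it is a fluctuation of the three-form, rather than the "massive isometry" proposed by Gürsoy, Hartnoll and Portugues. For every complete cohomogeneity one $G_2$ metric it is consistent at all radii, becomes massive through spontaneous symmetry breaking, and has exactly the mass predicted by five dimensional holography. We also give a covariant necessary and sufficient condition for a massive isometry, and complete the massive isometry of the $\mathbb D_7$ metrics to an exact solution of the linearised equations.

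## 1 Background and motivation

An anomalous global symmetry of a gauge theory should be dual to a spontaneously broken gauge symmetry in the bulk. To test this, one has to know which bulk field couples to the current. The usual method is to select an angle in the metric and search for a consistent fluctuation along it.

In this paper we derive the bulk field from supersymmetry instead. We first treat $G_2$ holonomy backgrounds, where the answer can be checked directly, and then a general $\mathcal N=1$ background.

### 1.1 The chiral current in gauge theory

The gluino current $j_\mu$ of $\mathcal N=1$ super Yang-Mills theory is the lowest component of the Ferrara-Zumino multiplet [2]. At momentum $p^2\neq0$ this multiplet splits in two. The anomaly $\partial\cdot j$ lies in a chiral multiplet with the trace of the stress tensor. The transverse traceless stress tensor and the transverse part of $j_\mu$ lie in a multiplet with spins
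$$(2,\ \tfrac32,\ \tfrac32,\ 1). \tag{1.1}$$

The dual of the transverse chiral current must therefore be the spin one partner of the graviton. Our only holographic assumptions are that the stress tensor is dual to the graviton and that the dictionary respects supersymmetry.

### 1.2 Dual descriptions of the chiral anomaly

Bianchi, DeWolfe, Freedman and Pilch [3] studied two flows of five dimensional gauged supergravity, with Einstein frame metric $dq^2+e^{2T}dx_4^2$. They expressed the transverse modes of the graviton multiplet through one massless scalar. They also found that the canonically normalised R-symmetry vector has mass
$$m^2=-2\,\partial_q^2T, \tag{1.2}$$
and suggested that this form is universal.

The anomaly of the Klebanov-Strassler theory [4] was described as spontaneous symmetry breaking in [5, 6], using the ultraviolet limit of the background. Dymarsky and Melnikov [7] found the transverse vector on the full Klebanov-Strassler solution by solving the ten dimensional field equations. They extended its five dimensional equation to the baryonic branch [8] by an argument from supersymmetric quantum mechanics, without constructing the ten dimensional mode there. We know of no formula valid for a general background.

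For M theory on $G_2$ manifolds, Gürsoy, Hartnoll and Portugues [1] proposed a metric fluctuation along a non-isometric angle $\psi$, which they called a massive isometry. Three points remained open:

- On the $\mathbb D_7$ metrics, which they argued are dual to the gauge theory, the fluctuation was consistent only asymptotically.
- Its mass agreed with (1.2) only at leading order.
- It was not known whether it lies in the graviton multiplet.

They also asked for a covariant description of massive isometry, and for the role of supersymmetry in its consistency.

### 1.3 Results

In sections 2 and 3 we exhibit a vector on every complete cohomogeneity one $G_2$ manifold that is massive through spontaneous symmetry breaking, is consistent at all radii, and obeys (1.2) exactly. In section 4 we construct the spin one partner of the graviton in an arbitrary $\mathcal N=1$ background, allowing fluxes and assuming no internal isometries. For $G_2$ holonomy this partner is the vector of section 2. Thus the mechanism proposed in [1] is realised, but by a different field. Section 5 answers the two questions about massive isometries.

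We work throughout to linear order in two-derivative supergravity. We do not derive the coefficient $2N$ of the anomaly.

Two of our tools are old. Killing spinors have long been used to relate Kaluza-Klein modes in Freund-Rubin compactifications [9]. Parallel forms are known to turn eigenfunctions into eigenforms; see [10] for a recent account.

## 2 Spontaneous symmetry breaking in $G_2$ backgrounds

*In this section we reduce the action for a three-form fluctuation to five dimensions, and show that it has a Stückelberg mass at every radius.*

### 2.1 The $G_2$ holonomy metrics

The background is $\mathbb R^{1,3}\times X$ with $G=dC=0$, where $X$ has holonomy $G_2$ and parallel three-form $\varphi$. In this section $X$ is complete, noncompact and of cohomogeneity one. This covers the $\mathbb B_7$, $\mathbb C_7$ and $\mathbb D_7$ metrics, the infinitely many further families of [11], and their $\mathbb Z_N$ quotients.

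Let $r$ be the distance from the singular orbit, and write $e^{3T(r)}$ for the volume of a principal orbit. Let $\Theta=\nabla\partial_r$ be the extrinsic curvature of the orbits. Then
$$3T'=\operatorname{tr}\Theta,\qquad 3T''=-\operatorname{tr}\Theta^2, \tag{2.1}$$
where the second equation is $R_{rr}=0$.

These equations imply $T'>0$. Indeed they give $T''\le-\frac12T'^2$, so a negative $T'$ would diverge at some finite larger $r$. If $T'$ reached zero it would therefore stay zero. Then $\partial_r$ would be parallel, which holonomy $G_2$ excludes.

We decompose
$$\varphi=dr\wedge\omega+\rho,\qquad |\omega|^2=3,\qquad|\rho|^2=4 .$$
The volume form of an orbit is $\omega^3/6$, so $\langle\omega',\omega\rangle=3T'$. Hence
$$\tau\equiv\omega'-T'\omega$$
is orthogonal to $\omega$. We write $d_6$ for the exterior derivative along the orbits. Indices $\mu,\nu$ run over $\mathbb R^{1,3}$, indices $a,b$ also include $r$, and $\Box=\partial^\mu\partial_\mu$.

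### 2.2 A fluctuation of the three-form

Leave the metric unperturbed and set
$$C=e^{-T}\,V\wedge\omega,\qquad V=V_\mu(x,r)\,dx^\mu,\qquad\partial^\mu V_\mu=0. \tag{2.2}$$
With $F=dV$, the field strength is
$$G=e^{-T}\left[F\wedge\omega+dr\wedge V\wedge\tau-V\wedge d_6\omega\right].$$
The three terms are mutually orthogonal. The action $-\frac12\int|G|^2$ therefore reduces to
$$S=-3\int d^4x\,dr\;e^{T}\left[\tfrac14F_{ab}F^{ab}+\tfrac12M^2\,V_\mu V^\mu\right],\qquad M^2=\tfrac13\left(|d_6\omega|^2+|\tau|^2\right), \tag{2.3}$$
with indices raised by the flat metric.

To interpret the mass, take an $r$-independent basis $\omega_I$ of invariant two-forms on the orbit and consider
$$C=\mathcal A^I\wedge\omega_I+\lambda^I d_6\omega_I,\qquad G=d\mathcal A^I\wedge\omega_I+(d\lambda^I-\mathcal A^I)\wedge d_6\omega_I .$$
The gauge transformation $\delta C=d(\epsilon^I\omega_I)$ acts as
$$\mathcal A^I\to\mathcal A^I+d\epsilon^I,\qquad\lambda^I\to\lambda^I+\epsilon^I .$$
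A gauge field whose two-form is not closed thus eats a Stückelberg scalar. The ansatz (2.2) is written in the gauge $\lambda^I=0$, and the term $|d_6\omega|^2$ in (2.3) is its Stückelberg mass. The term $|\tau|^2$ appears because the combination of the $\mathcal A^I$ selected by $\omega$ changes with $r$.

### 2.3 The mass

Since $\varphi$ is parallel,
$$d\omega=\mathcal L_{\partial_r}\varphi=\Theta\cdot\varphi,$$
where $\Theta$ acts on each index of $\varphi$ in turn. For any symmetric $\Theta$,
$$\langle\Theta\cdot\varphi,\varphi\rangle=3\operatorname{tr}\Theta,\qquad|\Theta\cdot\varphi|^2=2\operatorname{tr}\Theta^2+(\operatorname{tr}\Theta)^2. \tag{2.4}$$
To see this, note that symmetric tensors decompose as $\mathbf 1+\mathbf{27}$ under $G_2$, so only these invariants can occur. The coefficients may be found by taking $\Theta$ diagonal in a standard frame. Each index appears in three of the seven monomials of $\varphi$, and each pair of indices appears in exactly one, which gives (2.4).

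Now use $d\omega=dr\wedge\omega'+d_6\omega$. The first identity in (2.4) gives $\langle d_6\omega,\rho\rangle=6T'$, and hence
$$|d_6\omega|^2\ge9\,T'^2>0. \tag{2.5}$$
The gauge symmetry is therefore spontaneously broken at every radius.

The second identity in (2.4), together with (2.1), gives
$$3T'^2+|\tau|^2+|d_6\omega|^2=-6T''+9T'^2 .$$
Therefore
$$M^2=2\left(T'^2-T''\right). \tag{2.6}$$

## 3 Consistency and comparison with five dimensions

*In this section we show that the reduced equation implies the linearised eleven dimensional equations, and that the mass is exactly the predicted one.*

### 3.1 Exact consistency

The background has no flux, so the three-form does not mix with the metric at linear order. The only equation to be solved is $d^\dagger dC=0$.

For the moment let $X$ be any $G_2$ manifold. Take four functions $Y_\mu$ on $\mathbb R^{1,3}\times X$ obeying
$$(\Box+\nabla^2)Y_\mu=0. \tag{3.1}$$
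The forms $dx^\mu\wedge\varphi$ are parallel. By the Weitzenböck formula, the Hodge Laplacian $\Delta$ therefore annihilates $Y_\mu\,dx^\mu\wedge\varphi$. Define
$$C=d^\dagger\left(Y_\mu\,dx^\mu\wedge\varphi\right)=dx^\mu\wedge\iota_{\nabla Y_\mu}\varphi-(\partial\cdot Y)\,\varphi. \tag{3.2}$$
Then $d^\dagger C=0$ and $\Delta C=0$, so $d^\dagger dC=0$. The solution is smooth wherever $Y_\mu$ is, including on a singular orbit.

Now return to (2.3). With the mass (2.6), its equation of motion is
$$V_\mu''+T'V_\mu'+\Box V_\mu-2\left(T'^2-T''\right)V_\mu=0. \tag{3.3}$$
In terms of $U_\mu=e^{-T}V_\mu$, at momentum $p$, this reads
$$\left(U_\mu'+3T'U_\mu\right)'=p^2U_\mu .$$
For $p^2\ne0$ define $Y_\mu=(U_\mu'+3T'U_\mu)/p^2$. Then
$$V_\mu=e^TY_\mu',\qquad Y_\mu''+3T'Y_\mu'+\Box Y_\mu=0. \tag{3.4}$$
The second equation is (3.1) for radial functions, and (3.2) then reduces to (2.2). The case $p^2=0$ follows by continuity.

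Every solution of the reduced equation thus solves the linearised eleven dimensional equations at all radii. This holds in particular on the $\mathbb D_7$ metrics.

### 3.2 The five dimensional prediction

The five dimensional Einstein frame metric is $e^{2T}(dr^2+dx_4^2)$, so $dq=e^Tdr$. Up to an overall constant, (2.3) is the action of a canonically normalised vector in this metric, with
$$m^2=e^{-2T}M^2=2e^{-2T}\left(T'^2-T''\right)=-2\,\partial_q^2T. \tag{3.5}$$
This is (1.2), with no expansion in $1/r$.

For the asymptotically locally conical metrics of [1], five eigenvalues of $r\Theta$ tend to one and the sixth tends to zero. One then finds $r^2|\omega'|^2\to9$, and so $r^2|\tau|^2\to2/3$ and $r^2|d_6\omega|^2\to26$. Thus $r^2M^2\to80/9$, which is the leading value found in [1]. Here $78/9$ of it is Stückelberg mass. For the massive isometry, the Stückelberg mass does not contribute at this order.

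### 3.3 Longitudinal modes

The derivation of (3.2) did not require $Y_\mu$ to be transverse. For general radial $Y_\mu$ it gives
$$C=U\wedge\omega+s\,\varphi,\qquad U_\mu=Y_\mu',\qquad s=-\partial\cdot Y,\qquad \partial^\mu U_\mu=-s'.$$
The divergence of the vector is balanced by a pseudoscalar. A constant $s$ is a flat $C$-field, which shifts the periods of $C$ and hence the theta angle.

This is an exact longitudinal extension of (2.2). We do not claim that it is unique, since other pseudoscalar solutions may be added to it.

## 4 The chiral current in a general $\mathcal N=1$ background

*In this section we construct the spin one partner of the graviton in any supersymmetric background. We then specialise to $G_2$ manifolds and to the conifold solutions.*

### 4.1 The general fluctuation

Consider a solution of eleven dimensional or type II supergravity with metric
$$ds^2=e^{2A(y)}dx_4^2+g_{mn}(y)\,dy^mdy^n$$
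and arbitrary Poincaré invariant fluxes. In ten dimensions we use the string frame. In eleven dimensions the dilaton $\Phi$ is set to zero in all formulae. In this section components are taken in an orthonormal frame, with $M=(\mu,m)$. Frame derivatives are written $D_M$, so that $D_\mu=e^{-A}\partial_\mu$.

We assume that the background preserves an $\mathcal N=1$ Poincaré superalgebra. Its Killing spinors are independent of $x$ and form a Majorana representation of the Lorentz group. If $\varepsilon$ is one of them, so is $\Gamma_*\varepsilon$, where
$$\Gamma_*=\Gamma^{0123},\qquad\overline{\Gamma_*\varepsilon}=\bar\varepsilon\,\Gamma_*,\qquad\Gamma_*\Gamma_{\mu\nu\rho}=\epsilon_{\mu\nu\rho\sigma}\Gamma^\sigma .$$
We treat spinors as commuting, which is allowed because each transformation below is linear. Then $\bar\varepsilon\,\Gamma_{M_1\dots M_k}\varepsilon=0$ for $k=0,3,4$.

A bilinear with an odd number of spacetime gamma matrices pairs the two chiralities of $\varepsilon$. Since $(\frac12,0)\otimes(0,\frac12)$ is the vector representation, all such bilinears are linear in a single null vector $v$. We may therefore define internal forms $K$, $J$ and $\varphi$, independent of the choice of $\varepsilon$, by
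$$\begin{aligned}\bar\varepsilon\,\Gamma_\mu\varepsilon&=e^Av_\mu,&\bar\varepsilon\,\Gamma_\mu\Gamma_m\varepsilon&=e^Av_\mu K_m,\\ \bar\varepsilon\,\Gamma_*\Gamma_\mu\Gamma_{mn}\varepsilon&=e^Av_\mu J_{mn},\qquad&\bar\varepsilon\,\Gamma_*\Gamma_\mu\Gamma_{mnp}\varepsilon&=e^Av_\mu\varphi_{mnp}.\end{aligned} \tag{4.1}$$
The components $v_\mu$ are constant, because $\bar\varepsilon\,\Gamma^M\varepsilon$ is a Killing vector [12].

Our main result is the following. Let $Y_\mu(x,y)$ be transverse, with momentum $p^2\neq0$, and let each component solve the scalar equation
$$\nabla^M\left(e^{-2\Phi}\nabla_MY\right)=0. \tag{4.2}$$
Then the linearised equations of eleven dimensional supergravity are solved by
$$\boxed{\begin{aligned}\delta g_{\mu m}&=e^A\,J_{mn}D^nY_\mu,\\ \delta C_{\mu mn}&=e^A\,\varphi_{mnp}D^pY_\mu,\\ \delta C_{\mu\nu m}&=K_m\,\epsilon_{\mu\nu\rho\sigma}\partial^\rho Y^\sigma,\\ \delta C_{\mu\nu\rho}&=-e^A\,\epsilon_{\mu\nu\rho\sigma}K^mD_mY^\sigma,\end{aligned}} \tag{4.3}$$
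with all other components zero. In type II supergravity the metric fluctuation is the same, the dilaton is unperturbed, and the form potentials are given by (4.6) and (4.8) below. In each case the solution is the spin one member of the multiplet (1.1) whose graviton has the same internal profile.

### 4.2 Derivation

We use two known facts. The first is that a transverse traceless perturbation $\eta_{\mu\nu}\to\eta_{\mu\nu}+h_{\mu\nu}(x,y)$, with all other fields fixed, is a solution whenever its components obey (4.2). This holds for any background matter fields [13]. The second is that a supersymmetry transformation with a Killing spinor maps solutions of the linearised equations to solutions.

The transformation rules have the form [14, 15]
$$\begin{aligned}\delta\psi_M&=\left(D_M+\tfrac14\omega_{MNP}\Gamma^{NP}+\mathcal F_M\right)\varepsilon,\\ \delta g_{MN}&=2\,\bar\varepsilon\,\Gamma_{(M}\psi_{N)},\\ \delta C_{M_1\dots M_\ell}&=-\ell\,\bar\varepsilon\,\mathcal M_{[M_1\dots M_{\ell-1}}\psi_{M_\ell]}.\end{aligned} \tag{4.4}$$
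Here $\mathcal F_M$ is built from the dilaton and the frame components of the fluxes. In eleven dimensions $\mathcal M_{MN}=\Gamma_{MN}$.

In type II we have omitted terms containing the dilatino, which will vanish. For the Neveu-Schwarz two-form $B_2$ one has $\mathcal M_M=\mathcal P\Gamma_M$. For a Ramond-Ramond potential $\mathcal M=e^{-\Phi}\Gamma_{M_1\dots M_{\ell-1}}\mathcal P_\ell$, and the left side of (4.4) includes the usual term $C_{\ell-2}\wedge\delta B_2$. The constant matrices $\mathcal P$ and $\mathcal P_\ell$ are listed in [15]. We need only that they commute with Lorentz transformations.

**From the graviton to the gravitino.** The perturbed frame is $e^\mu=e^A(\delta^\mu_\nu+\frac12h^\mu{}_\nu)dx^\nu$. Cartan's structure equation gives
$$\delta\omega_{MNP}=\tfrac12\left(D_Ph_{MN}-D_Nh_{MP}\right),$$
where $h_{MN}$ vanishes unless both indices lie in spacetime.

A Poincaré invariant flux is a sum of internal forms and of internal forms wedged with the spacetime volume form. As $h$ is traceless, its frame components are unchanged. So is $D_M\varepsilon$, because $\varepsilon$ does not depend on $x$. The dilatino variation therefore stays zero, and the gravitino is
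$$\psi_M=\tfrac14\,\Xi_M\,\varepsilon,\qquad\Xi_\mu=D_Ph_{\mu\nu}\,\Gamma^{\nu P},\qquad\Xi_m=0. \tag{4.5}$$
The fluxes have dropped out. They do not appear in the last two rules of (4.4) either, which is why the result is universal.

**From the gravitino back to the bosons.** Transform first with $\varepsilon$ and then with $\Gamma_*\varepsilon$. Subtract the result of the opposite order and multiply by $-2$. This gives the solution
$$\delta g_{MN}=-\bar\varepsilon\left[\Gamma_*,\ \Gamma_{(M}\Xi_{N)}\right]\varepsilon,\qquad\delta C_{M_1\dots M_\ell}=\tfrac\ell2\,\bar\varepsilon\left[\Gamma_*,\ \mathcal M_{[M_1\dots M_{\ell-1}}\Xi_{M_\ell]}\right]\varepsilon. \tag{4.6}$$
The commutator retains only terms with an odd number of spacetime gamma matrices. Hence (4.6) is linear in $h_{\mu\nu}v_\rho$. Null vectors span Minkowski space, so by superposition $v$ may be any constant vector.

Put $Y_\mu=h_{\mu\nu}v^\nu$. The metric components of (4.6) are $\delta g_{mn}=0$ and
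$$\begin{aligned}\delta g_{\mu m}&=\bar\varepsilon\,\Gamma_*\Gamma^\nu\Gamma_m\Gamma^n\varepsilon\;D_nh_{\mu\nu}=e^AJ_{mn}D^nY_\mu,\\ \delta g_{\mu\nu}&=-2\,t_{(\mu\nu)},\qquad t_{\mu\nu}=\epsilon_\mu{}^{\rho\sigma\lambda}v_\lambda\,\partial_\sigma h_{\nu\rho}.\end{aligned} \tag{4.7}$$

**Isolating spin one.** The tensor $t_{(\mu\nu)}$ is transverse and traceless, and its components obey (4.2). It is a graviton solution by itself, so we subtract it.

Under the little group of $p$, the product $h_{\mu\nu}v_\rho$ contains spins $3,2,2,1$, and its spin one part is $Y_\mu$. The remaining fields are $\delta g_{\mu m}$ and antisymmetric tensors, which contain no spin above one. They therefore depend only on $Y_\mu$, and may be evaluated by substituting
$$h_{\mu\nu}v_\rho\ \to\ \tfrac3{10}\left(\Pi_{\rho\mu}Y_\nu+\Pi_{\rho\nu}Y_\mu-\tfrac23\Pi_{\mu\nu}Y_\rho\right),\qquad\Pi_{\mu\nu}=\eta_{\mu\nu}-\frac{p_\mu p_\nu}{p^2}. \tag{4.8}$$
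The right side is transverse and traceless in $\mu\nu$, and its contraction on $\nu\rho$ is $Y_\mu$. So every transverse solution of (4.2) occurs. In appendix A we evaluate the eleven dimensional three-form and obtain (4.3).

Finally, supergravity has no modes of spin above two. At $p^2\ne0$ a graviton mode therefore generates exactly the multiplet (1.1). That multiplet contains one vector, which is reached from the graviton by a commutator $[Q,\bar Q]$. This is the operation we have performed, so the solution is that vector and is not pure gauge.

### 4.3 The five dimensional equation

Suppose that the background has cohomogeneity one. Choose $r$ so that the metric is $e^{2A}(dx_4^2+dr^2)$ plus the metric on the orbits, and set
$$e^{3T}=e^{3A-2\Phi}\,\mathrm{Vol}(\text{orbit}).$$
The five dimensional Einstein metric is again $e^{2T}(dx_4^2+dr^2)$, and (4.2) becomes the scalar equation in (3.4). The components of the fluctuation with one spacetime index are spinor bilinears multiplied by $Y'_\mu=e^{-T}V_\mu$.

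We showed in section 3.1 that (3.3) and (3.4) are equivalent for $p^2\neq0$. Hence every such transverse solution of the five dimensional equation with mass (1.2) lifts to ten or eleven dimensions. No truncation to a five dimensional supergravity is needed.

### 4.4 Application to the $G_2$ cases

Here $A=0$ and the forms in (4.1) are parallel. Holonomy $G_2$ admits no parallel one-form or two-form, so $K=J=0$, while $\varphi$ is the associative form up to sign. Then (4.3) reduces to the transverse part of (3.2), which we verified directly.

The dual of the transverse chiral current is therefore the three-form fluctuation (2.2). The multiplet (1.1) has no second vector, so the massive isometry, which has $G=0$, does not belong to it.

### 4.5 Application to the conifold backgrounds

The Klebanov-Strassler solution, the baryonic branch and the Maldacena-Núñez solution [16] all have an $SU(3)$ structure with two-form $J$ [8, 17]. In the standard radial coordinate $t$, this two-form pairs $dt$ with the one-form $g^5=d\psi+\cdots$, and the two have equal length. Up to an overall sign, (4.7) gives
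$$\delta(ds^2)=2\,e^{2A}\,\partial_tY_\mu\;dx^\mu\,g^5. \tag{4.9}$$
In these backgrounds the current is indeed associated with the angle $\psi$. The analogy fails for $G_2$ holonomy because $J=0$ there.

For the Klebanov-Strassler solution, (4.9) can be compared with [7]. In the notation of that paper, its equations (18) and (25) give $\delta(ds^2)=2e^{-x}\tilde A\,g^5$. Its equation (40), with $\hat B=e^{2p}\tilde A$, gives $\tilde A_\mu=e^{2A+x}\partial_tY_\mu$. The two results agree. On the baryonic branch, (4.6) and (4.8) supply the ten dimensional mode that was not constructed there.

The Maldacena-Núñez solution in the NS5-brane frame has only Neveu-Schwarz fields. We may regard it as a IIA solution and lift it along a direction $\natural$. The Killing spinor obeys $\Gamma_\natural\varepsilon=\kappa\varepsilon$ with $\kappa=\pm1$, so $K=\kappa e^\natural$ and $\varphi=\kappa J\wedge e^\natural$. Reducing (4.3) with $C=B_2\wedge dx^\natural$ gives, in the string frame,
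$$\delta g_{\mu m}=J_{mn}D^nY_\mu,\qquad(\delta B_2)_{\mu m}=-\kappa\,\delta g_{\mu m},\qquad(\delta B_2)_{\mu\nu}=\kappa\,\epsilon_{\mu\nu\rho\sigma}\partial^\rho Y^\sigma .$$
Only Neveu-Schwarz fields fluctuate, so this also solves the IIB equations. It is valid at all radii, whereas the treatment of this background in [1] is asymptotic.

## 5 Massive isometries

*In this section we characterise massive isometries covariantly. We then complete the fluctuation of [1] to an exact linearised solution on all the metrics considered there.*

### 5.1 A covariant criterion

Let $X$ be any Ricci flat manifold and $r$ a function with $|dr|=1$. Let $k$ be a vector field tangent to the level sets of $r$ and commuting with $\partial_r=\nabla r$. Define
$$B=\tfrac12\mathcal L_kg,\qquad\mathcal D=2\nabla_r+\nabla^2r .$$
If $k=\partial_\psi$, the fluctuation $d\psi\to d\psi+W$ of [1] is
$$\delta g=k\otimes W+W\otimes k,\qquad W=W_a(x,r)\,dx^a. \tag{5.1}$$
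Following [1], we call $k$ a massive isometry if $B\neq0$ and there are positive functions $P(r)$ and $Q(r)$ such that every solution of
$$\partial^a\left(PF_{ab}\right)=Q\,W_b,\qquad F=dW, \tag{5.2}$$
makes (5.1) a solution of the linearised Einstein equations.

This holds if and only if
$$\nabla\cdot k=0,\qquad\nabla^2k=-\frac QP\,k,\qquad\mathcal Dk=\frac{P'}P\,k,\qquad\mathcal DB=\frac{Q'}Q\,B. \tag{5.3}$$

To prove this we use the Ricci tensor computed in appendix B. Its spacetime components are $\delta R_{\mu\nu}=\partial_{(\mu}W_{\nu)}\,\nabla\cdot k$, so the first condition is necessary. When it holds,
$$\begin{aligned}\delta R_{\mu m}&=-\tfrac12\left[\partial^aF_{a\mu}\,k+F_{r\mu}\,\mathcal Dk+W_\mu\nabla^2k\right]_m,\\ \delta R_{mn}&=\left[(\partial^aW_a)\,B+W_r\,\mathcal DB\right]_{mn}-\nabla_{(m}r\left[\partial^aF_{ar}\,k+W_r\nabla^2k\right]_{n)}.\end{aligned} \tag{5.4}$$
Substituting (5.2) and its consequence $\partial^a(QW_a)=0$ leaves
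$$\begin{aligned}\delta R_{\mu m}&=-\tfrac12\left[F_{r\mu}\left(\mathcal D-\tfrac{P'}P\right)k+W_\mu\left(\nabla^2+\tfrac QP\right)k\right]_m,\\ \delta R_{mn}&=W_r\left[\left(\mathcal D-\tfrac{Q'}Q\right)B_{mn}-\nabla_{(m}r\,\left(\nabla^2+\tfrac QP\right)k_{n)}\right].\end{aligned}$$
These vanish if (5.3) holds. Conversely, at fixed $p^2\neq0$ equation (5.2) is a system of ordinary differential equations. The transverse parts of $W_\mu$ and $F_{r\mu}$, and the value of $W_r$, are free initial data at any radius. Each condition in (5.3) is therefore necessary.

### 5.2 Exact consistency for general $G_2$ metrics

The metrics considered in [1] have the form
$$ds_7^2=dr^2+\sum_{i=1,2}\left[a^2(\Sigma_i+g\sigma_i)^2+b^2(\Sigma_i-g\sigma_i)^2\right]+c^2(\Sigma_3-\sigma_3)^2+f^2(\Sigma_3+g_3\sigma_3)^2. \tag{5.5}$$
Here $\sigma_i$ and $\Sigma_i$ are left-invariant forms on two copies of $SU(2)$, with $\sigma_3=d\psi_1+\cdots$ and $\Sigma_3=d\psi_2+\cdots$. The angle $\gamma=\psi_1+\psi_2$ parametrises the M theory circle, and $\psi=\psi_1-\psi_2$. We assume only that (5.5) is Ricci flat.

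Let $k_I=(\partial_\psi,\partial_\gamma)$. Both vectors are divergence free. We have $B_\gamma=0$ and
$$B_\psi=g\,(a^2-b^2)(\Sigma_1\sigma_2-\Sigma_2\sigma_1),\qquad B_\psi\cdot B_\psi=\frac{(a^2-b^2)^2}{4a^2b^2}.$$
We perturb both angles, $d\psi\to d\psi+W^\psi$ and $d\gamma\to d\gamma+W^\gamma$, and impose
$$\partial^a\left(P_{IJ}F^J_{ab}\right)=Q_{IJ}W^J_b,\qquad P_{IJ}=e^{3T}k_I\cdot k_J,\qquad Q_{IJ}=2e^{3T}B_I\cdot B_J. \tag{5.6}$$
These equations follow from the action
$$S\propto-\int d^4x\,dr\,e^{3T}\left[\frac{c^2}4\big(F^\psi_{ab}\big)^2+\frac{f^2}{16}\Big((g_3+1)F^\gamma_{ab}+(g_3-1)F^\psi_{ab}\Big)^2+\frac{(a^2-b^2)^2}{4a^2b^2}\big(W^\psi_a\big)^2\right].$$
Setting $W^\gamma=0$ gives the action of [1]. We now show in three steps that (5.6) implies $\delta R=0$.

First, a vector field invariant under $SU(2)^2\times U(1)_\gamma$ is a combination of $\partial_r$ and the $k_I$. The isometry that reverses $\sigma_2,\sigma_3,\Sigma_2,\Sigma_3$ fixes $\partial_r$ and reverses both $k_I$. Hence $\mathcal Dk_I$ and $\nabla^2k_I$ lie in the span of the $k_I$.

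Second, their components are
$$e^{3T}k_I\cdot\mathcal Dk_J=P_{IJ}',\qquad e^{3T}k_I\cdot\nabla^2k_J=-Q_{IJ}. \tag{5.7}$$
The first equation holds because $\nabla_rk_J=\Theta k_J$ with $\Theta$ symmetric. For the second, Ricci flatness gives
$$k_I\cdot\nabla^2k_J=2\,\nabla\cdot(B_Jk_I)-2\,B_I\cdot B_J .$$
The vector $B_Jk_I$ is invariant and tangent to the compact orbits, so its divergence is zero.

Third, $\Theta$ acts on the pairs $(\Sigma_1,\sigma_1)$ and $(\Sigma_2,\sigma_2)$ by the same real $2\times2$ matrix. It therefore multiplies $\Sigma_1\sigma_2-\Sigma_2\sigma_1$ by the trace of that matrix, and so $\mathcal DB_\psi$ is proportional to $B_\psi$. Contracting with $B_\psi$ fixes the coefficient to be $Q_{\psi\psi}'/Q_{\psi\psi}$. Isolated zeros of $B_\psi$ are covered by continuity.

Now sum (5.4) over $I$. By (5.7), contracting the two vector-valued brackets with $e^{3T}k_I$ gives the $\mu$ and $r$ components of (5.6), so both brackets vanish. The term proportional to $B_\psi$ vanishes by the divergence of (5.6). The fluctuation is therefore consistent at every radius.

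Equation (5.7) also explains the inconsistency found in [1]. Where $a^2\neq b^2$, the vector $\nabla^2k_\psi$ is nonzero and orthogonal to $k_\gamma$. It is parallel to $k_\psi$ only if
$$k_\psi\cdot k_\gamma=\tfrac14f^2(g_3^2-1)=0 .$$
Since $g_3=-1$ makes the metric degenerate, $\partial_\psi$ alone is a massive isometry exactly when $g_3=1$. Otherwise it sources the gauge field of the M theory circle.

The first order equations for special holonomy were thought in [1] to be necessary for consistency. We have not used them, so Ricci flatness suffices.

The same is true of the Atiyah-Hitchin example. In any Ricci flat diagonal Bianchi IX metric, let $k$ be dual to $\sigma_3$. The isometries reversing pairs of the $\sigma_i$ force $\mathcal Dk$ and $\nabla^2k$ to be parallel to $k$. Also $B\propto\sigma_1\sigma_2$ and $\Theta$ is diagonal, so $\mathcal DB\propto B$. The contractions above then give (5.3).

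### 5.3 Why the massive isometry agreed at leading order

On a $G_2$ manifold define $(\operatorname{curl}\xi)_m=\varphi_{mnp}\nabla^n\xi^p$. This operator commutes with the Laplacian and its image is divergence free. It therefore maps transverse solutions $\delta g_{\mu m}$ to transverse solutions.

The vector $k_\gamma$ preserves $\varphi$, so its curl vanishes and
$$\operatorname{curl}\left(W^\gamma_\mu\,k_\gamma\right)=\partial_rW^\gamma_\mu\;(\partial_r\times k_\gamma).$$
The cross product is invariant, has the length of $k_\gamma$, and is orthogonal to $\partial_r$ and $k_\gamma$. When $g_3=1$ it must equal $\pm(f/c)\,k_\psi$. Each transverse solution for $W^\gamma$ then gives a solution
$$W^\psi_\mu=\frac fc\,\partial_rW^\gamma_\mu .$$

Thus the massive isometry is a radial derivative of the gauge field of the M theory circle, in the way that $V$ is a radial derivative of the graviton. Since $f$ tends to a constant, the equation for $W^\gamma$ tends to the scalar equation in (3.4). This accounts for the leading order agreement with (1.2) found in [1].

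## 6 Conclusions and future directions

The fluctuation dual to the transverse R-current is determined in every $\mathcal N=1$ background by the scalar wave equation and the Killing spinor. On $G_2$ manifolds it is a three-form mode. For all complete cohomogeneity one metrics this mode is a spontaneously broken gauge field, is consistent at every radius, and has exactly the mass $-2\partial_q^2T$. The massive isometry is a different field, whose consistency is governed by (5.3) and (5.6) and does not require supersymmetry.

The breaking $U(1)\to\mathbb Z_{2N}$ remains open. The longitudinal modes of section 3.3 shift the theta angle, but we have not fixed their normalisation relative to the R-charge. Doing so requires identifying the dual of the chiral anomaly multiplet, which supersymmetry does not relate to the transverse graviton.

Two point functions are a second direction. By (3.4), a single radial equation determines the bulk solutions for both the stress tensor and the transverse current. What is still needed on the $G_2$ backgrounds is a renormalisation prescription suited to their asymptotics.

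## A The three-form components

We evaluate (4.6) with $\mathcal M_{MN}=\Gamma_{MN}$. The bilinear $\bar\varepsilon\,\Gamma_*\Gamma_\mu\Gamma_m\varepsilon$ has rank four and vanishes, so only fully antisymmetrised products of gamma matrices contribute. Using (4.1), and $t_{\mu\nu}$ from (4.7),
$$\begin{aligned}\delta C_{mn\mu}&=\bar\varepsilon\,\Gamma_*\Gamma_{mn}\Gamma^{\nu p}\varepsilon\;D_ph_{\mu\nu}=e^A\varphi_{mnp}D^pY_\mu,\\ \delta C_{m\mu\nu}&=\bar\varepsilon\,\Gamma_*\Gamma_{m\mu}\Gamma^{\rho\sigma}\varepsilon\;D_\sigma h_{\nu\rho}-(\mu\leftrightarrow\nu)=-K_m\left(t_{\mu\nu}-t_{\nu\mu}\right),\\ \delta C_{\mu\nu\rho}&=\bar\varepsilon\,\Gamma_*\Gamma_{\mu\nu}\Gamma^{\lambda m}\varepsilon\;D_mh_{\rho\lambda}+\text{cyclic}=e^AK^mD_m\left(\epsilon_{\mu\nu\lambda\sigma}h^\lambda{}_\rho+\text{cyclic}\right)v^\sigma .\end{aligned}$$
Because $h$ is traceless,
$$h^\lambda{}_\mu\epsilon_{\lambda\nu\rho\sigma}+h^\lambda{}_\nu\epsilon_{\mu\lambda\rho\sigma}+h^\lambda{}_\rho\epsilon_{\mu\nu\lambda\sigma}+h^\lambda{}_\sigma\epsilon_{\mu\nu\rho\lambda}=0 .$$
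Contracting this identity with $v^\sigma$ turns the last line into $-e^A\epsilon_{\mu\nu\rho\lambda}K^mD_mY^\lambda$. Contracting it with $v^\sigma\partial^\rho$ and using transversality gives
$$t_{\mu\nu}-t_{\nu\mu}=-\epsilon_{\mu\nu\rho\lambda}\partial^\rho Y^\lambda .$$
These are the components quoted in (4.3).

## B The Ricci tensor for a massive isometry

About a Ricci flat metric,
$$\delta R_{MN}=\tfrac12\Delta_L\delta g_{MN}+\nabla_{(M}u_{N)},\qquad u_N=\nabla^M\delta g_{MN}-\tfrac12\nabla_N\operatorname{tr}\delta g,$$
where $\Delta_L$ is the Lichnerowicz operator. On the components $\delta g_{\mu m}$ it acts as $-(\Box+\nabla^2)$. For a function $\lambda(x,r)$ and an internal tensor $Z$,
$$(\Box+\nabla^2)(\lambda Z)=(\partial^a\partial_a\lambda)\,Z+\lambda'\,\mathcal DZ+\lambda\nabla^2Z. \tag{B.1}$$

The fluctuation (5.1) is traceless and has $u_\mu=W_\mu\nabla\cdot k$. This gives the expression for $\delta R_{\mu\nu}$ used in section 5.1.

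From now on let $\nabla\cdot k=0$. Since $\nabla_k\partial_r=\nabla_rk$,
$$u_m=(\partial^aW_a)\,k_m+W_r\,\mathcal Dk_m .$$
Together with (B.1), this gives the first line of (5.4).

For the second line, choose $\lambda$ with $\lambda'=W_r$ and subtract the diffeomorphism generated by $\lambda k$. This leaves $\delta R$ unchanged. With $w_\mu=W_\mu-\partial_\mu\lambda$, the fluctuation becomes
$$\delta g_{\mu m}=w_\mu k_m,\qquad\delta g_{mn}=-2\lambda B_{mn}.$$
The tensor $B$ is traceless, has no radial component, and obeys $2\nabla^mB_{mn}=\nabla^2k_n$. Hence
$$u_m=(\partial\cdot w)\,k_m-\lambda\nabla^2k_m .$$
Moreover $2B$ is itself pure gauge, so $\Delta_LB_{mn}=-\nabla_{(m}\nabla^2k_{n)}$. The terms with undifferentiated $\lambda$ cancel, leaving
$$\delta R_{mn}=(\partial^a\partial_a\lambda+\partial\cdot w)B_{mn}+\lambda'\,\mathcal DB_{mn}+\nabla_{(m}r\left[(\partial\cdot w')\,k-\lambda'\nabla^2k\right]_{n)}.$$
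Finally $\partial^a\partial_a\lambda+\partial\cdot w=\partial^aW_a$ and $\partial\cdot w'=-\partial^aF_{ar}$, which gives the second line of (5.4).
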